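\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathrm{A}}
\newcommand{\Le}{\mathrm{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\COL}{\mathrm{COL}}
\newcommand{\ROW}{\mathrm{ROW}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\Cc}{\mathcal{C}_c}
\newcommand{\SA}[1]{\mathrm{S}^{#1}\!\mathrm{A}}
\newcommand{\Conv}{\mathrm{Conv}^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Restriction for Operator Segal Algebras]
{Restriction and Averaging for Operator Segal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

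\begin{abstract}
Let $G$ be a locally compact group and $\SA1(G)=\A(G)\cap\Le^1(G)$.
Forrest, Spronk and Wood conjectured that restriction is a complete quotient
map of $\SA1(G)$ onto $\A(H)$ for every closed non-open subgroup $H$.
We prove this conjecture, and its analogue for $\A_q(G)\cap\Le^p(G)$ in the
whole range $1\leq p<\infty$, $1<q<\infty$. More generally, we obtain a
restriction theorem for unions of $k$ closed non-open cosets, with a constant
$2^k-1$ which is best possible for $q=2$. It shows that a closed set $E$ in
the coset ring satisfies $\SA1(G)|_E=\A(G)|_E$ exactly when its interior is
compact. We also remove normality from the averaging theorem of those authors.
Finally, we show that extension from $\A(H)$ to $\SA1(G)$ can be carried out by
a bounded linear operator only when $H$ is compact, and that Herz's extension
theorem with control of both norm and support fails for a free subgroup.
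\end{abstract}

\maketitle

\section{The Algebras}

\subsection{Notation}
Throughout, $G$ is a locally compact group with left Haar measure $m$ and
modular function $\Delta$, so that $m(Bs)=\Delta(s)m(B)$. We write
$s\ast f(t)=f(s^{-1}t)$ and $\check f(t)=f(t^{-1})$, and $\Cc(G)$ denotes the
continuous functions of compact support. We fix $1\leq p<\infty$ and
$1<q<\infty$, and a prime denotes the conjugate index. A \emph{closed coset} is
a set $aH$, where $H$ is a closed subgroup. A closed coset which is not open is
locally null \cite[20.17]{HR}.

For operator spaces we refer to \cite{ER}. Linear maps act on matrices
entrywise, and a matrix of functions is regarded as a matrix-valued function.
In any operator space,
$\max_{i,j}\norm{v_{ij}}\leq\norm{[v_{ij}]}\leq\sum_{i,j}\norm{v_{ij}}$.
A map $Q:\mathcal V\to\mathcal W$ of complete operator spaces is a
\emph{complete quotient map} if, for each $n$, it takes the open unit ball of
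$\M_n(\mathcal V)$ onto that of $\M_n(\mathcal W)$. Such a map is surjective.
It is equivalent that $Q^*$ be a complete isometry. If $Q$ is a complete
contraction, it suffices that the image of each of these balls be dense in the
other.

\subsection{The Fig\`a-Talamanca--Herz algebras}
Every Banach space $X$ carries Lambert's operator space structures $\COL(X)$
and $\ROW(X)$, which are the usual column and row structures when $X$ is a
Hilbert space. We need the following facts from \cite[Sections 3 and 4]{LNR}.

\smallskip
{\bf (a)} We have $\ROW(X)^*=\COL(X^*)$. A contraction $X\to Y$ is a complete
contraction both for the column and for the row structures.

{\bf (b)} For measures $\mu,\nu$ and $1<r<\infty$, the map
$T\mapsto T\otimes I$ is a complete isometry from $\CB(\COL(\Le^r(\mu)))$ into
$\CB(\COL(\Le^r(\mu,\Le^r(\nu))))$.

\smallskip
\noindent Using the operator projective tensor product, we put
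\[
\T_q(G)=\ROW(\Le^q(G))\widehat\otimes\COL(\Le^{q'}(G)).
\]
Its dual is $\CB(\COL(\Le^{q'}(G)))$, which as a Banach space is
$\mathcal B(\Le^{q'}(G))$. The algebra $\A_q(G)$ is the range of the map $P$ on
$\T_q(G)$ given by
\begin{equation}\label{eq:P}
P(\xi\otimes\eta)(s)=\xi\ast\check\eta(s)=\int_G\xi(st)\eta(t)\,dt,
\end{equation}
with the quotient operator space structure. Its dual is $\PM_{q'}(G)$, the
weak*-closed span of the left translations $\lambda_G(s)$ in
$\CB(\COL(\Le^{q'}(G)))$. This is the structure introduced in \cite{LNR}. For
$q=2$ we obtain the Fourier algebra $\A(G)$ with its standard structure as the
predual of $\VN(G)$.

For a closed set $E\subseteq G$ we give $\A_q(E)=\A_q(G)|_E$ the quotient
operator space structure. The next result shows that this notation is
unambiguous for subgroups. For Banach spaces it is Herz's restriction theorem
\cite{He}, and for $q=2$ it is well known. We follow Herz's method to check the
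matrix norms for general $q$.

\begin{proposition}\label{prop:herz}
For a closed subgroup $H$, restriction is a complete quotient map from
$\A_q(G)$ onto the Fig\`a-Talamanca--Herz algebra of $H$.
\end{proposition}

\begin{proof}
By Herz's theorem, restriction has a weak*-continuous adjoint
$\iota:\PM_{q'}(H)\to\PM_{q'}(G)$, and $\iota\lambda_H(h)=\lambda_G(h)$. We show
that $\iota$ is a complete isometry. Below, $r\in\{q,q'\}$.

Take a Bruhat function for $H$ \cite[Ch.\ 8]{RS}, in the form of a continuous
$\beta\geq0$ with $\int_H\beta(h^{-1}x)\,dh=1$ for all $x$ in $G$. Then
$J_r\xi(h,x)=\beta(x)^{1/r}\xi(hx)$ defines an isometry
$J_r:\Le^r(G)\to\Le^r(H,\Le^r(G))$. The identity
\[
\iota(T)=J_q^*(T\otimes I)J_{q'}
\]
holds for $T=\lambda_H(h)$ by left invariance of $m$, and so for all $T$ by
weak*-continuity. By (a) and (b), $\iota$ is a complete contraction.

Now let $\zeta\geq0$ in $\Cc(G)$ have integral $1$ and support in a
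neighbourhood $V$ of $e$. Put $\zeta^\sharp(x)=\int_H\zeta(h^{-1}x)\,dh$ and
\[
B_r\xi(x)=\zeta^\sharp(x)^{-1/r'}\int_H\xi(h)\zeta(h^{-1}x)\,dh,
\]
read as $0$ where $\zeta^\sharp$ vanishes. H\"older's inequality shows that
$B_r:\Le^r(H)\to\Le^r(G)$ is a contraction. It commutes with left translation
by $H$, so $\iota(T)B_{q'}=B_{q'}T$ for all $T$. If
$\zeta(h^{-1}x)\zeta(k^{-1}x)\neq0$, then $h^{-1}k\in VV^{-1}$. Hence for
$\xi,\eta$ in $\Cc(H)$ we have
\[
\left|\int_G B_q\xi\,B_{q'}\eta\,dx-\int_H\xi\eta\,dh\right|
\leq\norm{\xi}_1\sup_{h^{-1}k\in VV^{-1}}|\eta(h)-\eta(k)|.
\]
Thus $B_q^*\iota(T)B_{q'}=B_q^*B_{q'}T\to T$ weak* as $V$ shrinks. The matrix
norms of a dual operator space are weak*-lower semicontinuous, so (a) gives
$\norm{[T_{ij}]}\leq\norm{[\iota T_{ij}]}$.
\end{proof}

\subsection{The Segal algebras}
Following \cite[Section 1]{FSW}, we give
\[
\SA p_q(G)=\A_q(G)\cap\Le^p(G)
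\]
the operator space structure induced by the embedding $v\mapsto(v,v)$ into
$\A_q(G)\oplus_1\Le^p(G)$. The subscript is dropped when $q=2$. All
$\Le^1$-spaces have their predual structure, which is the maximal one. For
$p>1$ we may use any operator space structure on $\Le^p(G)$, since we need only
the estimate
\begin{equation}\label{eq:norms}
\norm{v}_{\M_n(\A_q)}\leq\norm{v}_{\M_n(\SA p_q)}
\leq\norm{v}_{\M_n(\A_q)}+\sum_{i,j}\norm{v_{ij}}_p .
\end{equation}

\section{Restriction Operations}

Let $H$ be a closed non-open subgroup. Forrest, Spronk and Wood
\cite[Theo.\ 3.2]{FSW} proved that restriction $\SA1(G)\to\A(H)$ is a complete
quotient map provided $H$ has a bounded approximate indicator in the sense of
\cite{ARS}. They conjectured that the proviso is unnecessary. It is not always
satisfied. An approximate indicator yields a completely bounded projection of
$\VN(G)$ onto the copy of $\VN(H)$ within it, and there is no such projection
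for a discrete non-abelian free subgroup of $\mathrm{SL}_2(\mathbb R)$; see
\cite{Tan}.

We note some related work. Restrictions of $\SA p(G)$ for abelian $G$ were
studied by Lai \cite{Lai}. For the smaller Feichtinger algebras there are
restriction theorems valid for all $H$, due to Spronk \cite{Sp} and to \"Oztop
and Spronk \cite{OS}, but there the range is the Feichtinger algebra of $H$.
When $H$ is amenable, Fiorillo \cite{Fi} extends compactly supported elements
of $\A_q(H)$ with control of norm and support; the cases of normal and of
compact subgroups were known earlier (see \cite{DD,Fi}). These extension
theorems imply the Banach space form of the conjecture for such subgroups. We
shall see in Theorem \ref{theo:support} that they fail for general $H$.

\subsection{An extension theorem}
What can always be controlled is the measure of the set on which an extension
is non-zero.

\begin{theorem}\label{theo:extension}
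Let $C$ be a union of $k\geq1$ closed non-open cosets in $G$, let
$E\subseteq C$ be closed, let $\Omega\supseteq C$ be open, and let $\eps>0$.
Then each $u$ in $\M_n(\A_q(E))$ with $\norm u<1$ has an extension $v$ in
$\M_n(\A_q(G))$ such that
\[
\norm v<2^k-1,
\]
and $\{s\in G:v(s)\neq0\}$ is a subset of $\Omega$ of measure less than $\eps$.
\end{theorem}

We work in $\T_q(G)$, where the cosets have a substitute for an approximate
indicator. Passing from $C$ to $\{(x,y):xy^{-1}\in C\}$ is a familiar device.
In particular, Shulman, Todorov and Turowska \cite{STT} use it, with Schur
multipliers, to study sets of uniqueness, among them non-open subgroups and
finite unions. We regard elements of $\Cc(G)\otimes\Cc(G)$ as functions on
$G\times G$.

\begin{lemma}\label{lem:cut}
Let $C$, $\Omega$ and $\eps$ be as above, and let $K\subseteq G$ be compact.
There are an open set $U\subseteq\Omega$ with $m(U)<\eps$, and a linear map
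$\Psi$ on $\T_q(G)$ with $\norm\Psi_{cb}\leq2^k-1$, such that
\[
P\Psi\omega=P\omega\ \text{ on }C\quad\text{and}\quad
P\Psi\omega=0\ \text{ off }U
\]
for every $\omega$ in $\Cc(G)\otimes\Cc(G)$ supported in $K\times K$.
\end{lemma}

\begin{proof}
The compact set $C\cap KK^{-1}$ is null, so it has an open neighbourhood
$U\subseteq\Omega$ with $m(U)<\eps$.

Let $aH$ be one of the cosets making up $C$, and let
$\pi:G\to H\backslash G$ be the quotient map. We have $xy^{-1}\in aH$ if and
only if $\pi(a^{-1}x)=\pi(y)$. Therefore the compact set
\[
D=\{(\pi(a^{-1}x),\pi(y)):x,y\in K,\ xy^{-1}\notin U\}
\]
misses the diagonal of the Hausdorff space $(H\backslash G)^2$. Cover $\pi(K)$
by open sets $O_1,\dots,O_r$ with $(O_j\times O_j)\cap D=\varnothing$. Put
$B_j=O_j\setminus\bigcup_{l<j}O_l$, and let $B_0$ be the complement of
$\bigcup_jO_j$. The function
\[
\varphi(x,y)=\sum_{j=0}^r1_{B_j}(\pi(a^{-1}x))\,1_{B_j}(\pi(y))
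\]
equals $1$ if $xy^{-1}\in aH$, and equals $0$ if $x,y\in K$ and
$xy^{-1}\notin U$.

For $\sigma$ in $\{\pm1\}^{r+1}$ let $f_\sigma=\sum_j\sigma_j1_{B_j}\circ\pi$.
Then $\varphi(x,y)$ is the average over $\sigma$ of
$f_\sigma(a^{-1}x)f_\sigma(y)$. By (a), multiplication by a function of modulus
$1$ is a complete contraction on either factor of $\T_q(G)$. Hence
multiplication by $\varphi$ is a complete contraction on $\T_q(G)$.

Let $\varphi_1,\dots,\varphi_k$ be the functions so obtained from the $k$
cosets, and let $\Psi$ be multiplication by
\[
\psi=1-\prod_{i=1}^k(1-\varphi_i)
=\sum_{\varnothing\neq J\subseteq\{1,\dots,k\}}(-1)^{|J|+1}\prod_{i\in J}\varphi_i .
\]
The second expression gives $\norm\Psi_{cb}\leq2^k-1$. By \eqref{eq:P},
\[
P\Psi\omega(s)=\int_G\psi(st,t)\,\omega(st,t)\,dt .
\]
If $s\in C$, then $\psi(st,t)=1$ for all $t$. If $s\notin U$, then
$\psi(st,t)=0$ whenever $st$ and $t$ lie in $K$, so the integrand vanishes.
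\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:extension}]
Choose $\omega$ in $\M_n(\T_q(G))$ with $\norm\omega<1$ and $P\omega|_E=u$. By
density we may write $\omega=\sum_{j\geq1}\omega_j$, where
$\sum_j\norm{\omega_j}<1$ and the entries of $\omega_j$ lie in
$\Cc(G)\otimes\Cc(G)$. Say these entries are supported in $K_j\times K_j$, with
$K_j$ compact. Lemma \ref{lem:cut}, applied to $K_j$ and $2^{-j}\eps$, gives
$U_j$ and $\Psi_j$. The series
\[
v=\sum_{j\geq1}P\Psi_j\omega_j
\]
converges in $\M_n(\A_q(G))$, hence uniformly, and $\norm v<2^k-1$. Its sum
agrees with $P\omega$ on $C$ and vanishes off $\bigcup_jU_j$.
\end{proof}

\subsection{The restriction theorem}
We now obtain our main result. The conjecture of \cite{FSW} is the case $p=1$,
$q=2$ of part (i).

\begin{theorem}\label{theo:restriction}
Let $G$ be any locally compact group, $1\leq p<\infty$ and $1<q<\infty$.

{\bf (i)} For a closed subgroup $H$, the restriction map
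\[
v\mapsto v|_H:\SA p_q(G)\to\A_q(H)
\]
is a surjective complete quotient map if and only if $H$ is not open.

{\bf (ii)} Let $E$ be a closed subset of a union of $k$ closed non-open cosets.
Then restriction $\SA p_q(G)\to\A_q(E)$ is a completely contractive surjection.
Each $u$ in $\M_n(\A_q(E))$ with $\norm u<1$ has a preimage of norm less than
$2^k-1$.
\end{theorem}

\begin{proof}
(ii) Restriction is completely contractive by \eqref{eq:norms}. Let
$\norm u<c<1$. Theorem \ref{theo:extension}, applied to $u/c$, gives an
extension $v$ with $\norm v_{\M_n(\A_q)}<c(2^k-1)$ which vanishes off a set of
measure less than $\eps$. Since the norm of $\A_q(G)$ dominates the uniform
norm, $\norm{v_{ij}}_p\leq(2^k-1)\eps^{1/p}$. By \eqref{eq:norms},
\[
\norm v_{\M_n(\SA p_q)}<(2^k-1)\bigl(c+n^2\eps^{1/p}\bigr),
\]
which is less than $2^k-1$ for small $\eps$.

(i) If $H$ is not open, use (ii) with $k=1$, and Proposition \ref{prop:herz}.
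If $H$ is open, any extension of $u\neq0$ has norm at least
$\norm u_{\A_q(H)}+(\int_H|u|^p\,dm)^{1/p}$, so restriction is not a quotient
map.
\end{proof}

The distance formula \cite[Theo.\ 3.1]{FSW} also loses its hypothesis. Recall
from \cite[Prop.\ 2.2]{FSW} that $\Conv(G)$ consists of those $\varphi$ in
$\Le^\infty(G)$ for which there is $\Lambda(\varphi)$ in $\VN(G)$ with
$\langle\Lambda(\varphi),v\rangle=\int_G\varphi v\,dm$ for all $v$ in
$\SA1(G)$.

\begin{corollary}
Let $E$ be as in Theorem \ref{theo:restriction} (ii), and let the entries of
$T\in\M_n(\VN(G))$ lie in the weak*-closed span of $\lambda_G(E)$. Then
\[
\frac{\norm T}{2^k-1}\leq
\operatorname{dist}\bigl(T,\M_n(\Lambda(\Conv(G)))\bigr)\leq\norm T .
\]
In particular, the distance is $\norm T$ if $E$ is a closed non-open subgroup.
\end{corollary}

\begin{proof}
We may regard $T$ as an element of $\M_n(\A(E)^*)$ of the same norm. Let
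$\varphi\in\M_n(\Conv(G))$, let $u\in\M_r(\A(E))$ have norm less than $1$, and
extend $u$ to $v$ by Theorem \ref{theo:extension}. Then
\[
\norm{[\langle T_{ij},u_{ab}\rangle]}\leq(2^k-1)\norm{T-\Lambda(\varphi)}
+\sum_{i,j,a,b}\norm{\varphi_{ij}}_\infty\norm{v_{ab}}_1 .
\]
The last sum can be made arbitrarily small. Take the supremum over $r$ and $u$.
\end{proof}

In \cite[Cor.\ 3.3]{FSW} the tensor product formula for $\SA1(G\times G)$ is
shown to fail for those non-compact, non-discrete groups which are amenable or
have small invariant neighbourhoods. We can now settle every case.

\begin{corollary}
The natural map
$\SA1(G_1)\widehat\otimes\SA1(G_2)\to\SA1(G_1\times G_2)$ is an isomorphism if
and only if both groups are compact, both are discrete, or one is finite.
\end{corollary}

\begin{proof}
Suppose the map is onto and $G_1$ is not discrete. Slicing at $e$ sends the
tensor product into $\SA1(G_2)$, while restriction to the non-open subgroup
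$\{e\}\times G_2$ is onto $\A(G_2)$. Hence $\SA1(G_2)=\A(G_2)$, and $G_2$ is
compact by \cite[Prop.\ 2.6]{GL}. The same holds with the groups exchanged,
which leaves only the cases listed.

Conversely, $\SA1(G)$ is completely isomorphic to $\A(G)$ for compact $G$
\cite[Prop.\ 4.1]{FSW}, and to the maximal operator space $\ell^1(G)$ for
discrete $G$. The tensor product formulas for those algebras then apply. If
$G_1$ is finite, each side is a direct sum of $|G_1|$ copies of $\SA1(G_2)$.
\end{proof}

\subsection{The best constant}
Let $G=\mathbb T^{\mathbb N}\times\mathbb Z$, with $\mathbb T^{\mathbb N}$ of
measure $1$, and put
\[
Z_k=\{z\in\mathbb T^{\mathbb N}:z_i=1\text{ for some }i\leq k\},\quad
E_k=Z_k\times\mathbb Z,\quad E_\infty=\bigcup_{l\geq1}Z_l\times\{l\}.
\]
Thus $E_k$ is a union of $k$ closed non-open subgroups, and $E_\infty$ is a
locally finite union of closed non-open cosets.

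\begin{theorem}\label{theo:sharp}
Let $q=2$ and $1\leq p<\infty$. For $E=E_k$, the constant $2^k-1$ in Theorem
\ref{theo:restriction} cannot be lowered, even for $n=1$. For $E=E_\infty$,
restriction $\SA p(G)\to\A(E)$ is not surjective.
\end{theorem}

\begin{proof}
Let $\nu$ be normalised Haar measure on $\mathbb T$, and consider the measure
\[
\mu=(2\nu-\delta_1)^{\otimes k}\otimes\nu\otimes\nu\otimes\cdots
\]
on $\mathbb T^{\mathbb N}$. Its Fourier coefficients are $0$ or $\pm1$, so
$|\int w\,d\mu|\leq\norm w_\A$ for $w$ in $\A(\mathbb T^{\mathbb N})$.
Expanding the product, we see that $\mu$ is the sum of $2^k$ times Haar measure
and a measure of total mass $1-2^k$ carried by $Z_k$. So if $w$ has the
constant value $c$ on $Z_k$, then
\begin{equation}\label{eq:sharp}
(2^k-1)|c|\leq\norm w_\A+2^k\norm w_p .
\end{equation}

For $L$ in $\mathbb N$, the function $u(z,l)=\max\{0,1-|l-k|/L^2\}$ is a
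translate of a compactly supported positive definite function, and has norm $1$
in $\A(G)$. Suppose that $v$ agrees with $u$ on $E_k$, or on $E_\infty$, and
that $\norm v_{\SA p}\leq M$. For some $l$ with $k\leq l<k+L$, the function
$w=v(\cdot,l)$ satisfies $\norm w_p\leq ML^{-1/p}$. Also $\norm w_\A\leq M$,
and on $Z_k$ the function $w$ is a constant $c\geq1-1/L$. By \eqref{eq:sharp},
\[
(2^k-1)(1-1/L)\leq M\bigl(1+2^kL^{-1/p}\bigr).
\]
A bound $M$ valid for all $L$ is therefore at least $2^k-1$. If restriction to
$E_\infty$ were surjective, the open mapping theorem would give one bound valid
for all $L$ and all $k$.
\end{proof}

The example uses $q=2$, and we leave the following open. {\it What is the best
constant when $q\neq2$ and $k\geq2$?}

\subsection{The coset ring}
The closed members of the coset ring of $G$, regarded as a discrete group, are
the finite unions
\begin{equation}\label{eq:cosetring}
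E=\bigcup_i a_i(H_i\setminus D_i),
\end{equation}
where $H_i$ is a closed subgroup and $D_i$ is a finite, possibly empty, union of
cosets of open subgroups of $H_i$; see \cite{Fo,FKLS}.

\begin{theorem}
Let $E$ be as in \eqref{eq:cosetring}, with interior $O$. Then
$\SA p_q(G)|_E=\A_q(E)$ if and only if $\A_q(G)|_O\subseteq\Le^p(O)$. If $p<q$,
and in particular for $\SA1(G)$, this holds if and only if $O$ is compact.
\end{theorem}

\begin{proof}
The terms of \eqref{eq:cosetring} with $H_i$ open are open and closed. The
remaining terms form a closed, locally null set $F$. Hence $O$ is the union of
the former terms. For an open subgroup $L$ we have
\[
1_{aL}\cdot(\xi\ast\check\eta)=\sum_{Lx\in L\backslash G}
(1_{aLx}\xi)\ast(1_{Lx}\eta)^\vee ,
\]
so $1_{aL}$ is a multiplier of $\A_q(G)$ by H\"older's inequality. Being a
polynomial in such functions, $1_O$ is a multiplier too.

The stated condition is clearly necessary. Assume that it holds, and let
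$u\in\A_q(G)$. Theorem \ref{theo:restriction} gives $w$ in $\SA p_q(G)$ equal
to $u$ on $F$. Then $1_Ou+(1-1_O)w$ lies in $\SA p_q(G)$ and equals $u$ on $E$.

The condition holds if $O$ is compact. Suppose $O$ is not compact and $p<q$.
There is an open subgroup $L$ with $OL=O$. Choose a compact symmetric
neighbourhood $V\subseteq L$ of $e$, and $s_1,s_2,\dots$ in $O$ with the sets
$s_jV^2$ pairwise disjoint. If $(c_j)\in\ell^q\setminus\ell^p$, then
\[
\Bigl(\sum_jc_j1_{s_jV}\Bigr)\ast1_V=\sum_jc_j\,s_j\ast(1_V\ast1_V)
\]
lies in $\A_q(G)$ and is supported in $O$, but is not in $\Le^p(O)$.
\end{proof}

\section{Averaging Operations}

Let $N$ be a closed subgroup, and form $\Le^1(G/N)$ with respect to a
quasi-invariant measure. For $f$ in $\Le^1(G)$, let $\tau_Nf$ be the density of
the image of $f\,dm$ under $G\to G/N$. When $N$ is normal and Haar measure is
used, this is $\tau_Nf(sN)=\int_Nf(st)\,dt$. The map
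$\tau_N:\Le^1(G)\to\Le^1(G/N)$ is a quotient map \cite[Ch.\ 8]{RS}. It is a
complete quotient map, because quotients of maximal operator spaces are maximal.

For non-compact normal $N$, \cite[Theo.\ 3.4]{FSW} states that $\tau_N$ remains
a complete quotient map on $\SA1(G)$; the abelian case is attributed there to
Krogstad. We show that normality is not needed, and that restrictions and
averages can be prescribed independently.

\begin{theorem}\label{theo:averaging}
Let $N$ and $H$ be closed subgroups of $G$.

{\bf (i)} The map $\tau_N:\SA1_q(G)\to\Le^1(G/N)$ is a surjective complete
quotient map if and only if $N$ is not compact.

{\bf (ii)} If $N$ is not compact and $H$ is not open, then
\[
u\mapsto(u|_H,\tau_Nu):\SA1_q(G)\to\A_q(H)\oplus_1\Le^1(G/N)
\]
is a surjective complete quotient map.
\end{theorem}

Let $\mathcal D=P(\Cc(G)\otimes\Cc(G))$, which is dense in $\Le^1(G)$. The
following takes the place of Lemma \ref{lem:cut}.

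\begin{lemma}\label{lem:spread}
Suppose $N$ is not compact, $\mathcal F\subset\mathcal D$ is finite and
$\eps>0$. There is a complete contraction $R$ on $\Le^1(G)$ with
$\tau_NR=\tau_N$, such that $Rf\in\mathcal D$ and $\norm{Rf}_{\A_q}<\eps$ for
all $f$ in $\mathcal F$.
\end{lemma}

\begin{proof}
Write the members of $\mathcal F$ as finite sums of functions
$\xi\ast\check\eta$, with every $\eta$ supported in one compact set $K$. The set
$\{t\in N:\Delta(t)\leq1\}$ and its inverse cover $N$, so it is not relatively
compact. For any $r$ it therefore contains $t_1,\dots,t_r$ with the sets $t_jK$
pairwise disjoint. Put
\[
Rf(s)=\frac1r\sum_{j=1}^r\Delta(t_j)f(st_j).
\]
Then $\tau_NR=\tau_N$, and $R$ is a contraction on $\Le^1(G)$, hence a complete
contraction. By \eqref{eq:P}, $R(\xi\ast\check\eta)=\xi\ast\check\eta_r$, where
$\eta_r=\frac1r\sum_j\Delta(t_j)\,t_j\ast\eta$. The summands have disjoint
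supports, so $\norm{\eta_r}_{q'}\leq r^{-1/q}\norm\eta_{q'}$. It remains to take
$r$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:averaging}]
Both maps are complete contractions.

(i) Suppose $N$ is not compact, and let $f\in\M_n(\mathcal D)$ have norm less
than $1$ in $\M_n(\Le^1(G))$. The lemma gives $R$ with $\tau_NRf=\tau_Nf$ and
\[
\norm{Rf}_{\M_n(\SA1_q)}\leq\norm f_{\M_n(\Le^1)}+n^2\eps<1 .
\]
Such matrices $\tau_Nf$ are dense in the unit ball of $\M_n(\Le^1(G/N))$, which
suffices. If $N$ is compact, we may use the image of $m$ as the measure on
$G/N$. Then $\norm u_{\SA1_q}\geq\norm{\tau_Nu}_\infty+\norm{\tau_Nu}_1$, so
$\tau_N$ is not a quotient map.

(ii) The map $Q(\omega,f)=(P\omega|_H,\tau_Nf)$ is a complete quotient map from
$\T_q(G)\oplus_1\Le^1(G)$ onto $\A_q(H)\oplus_1\Le^1(G/N)$, since its adjoint is
a direct sum of complete isometries. Let $(\omega,f)$ be a matrix of norm less
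than $1$, where the entries of $\omega$ lie in $\Cc(G)\otimes\Cc(G)$ and those
of $f$ in $\mathcal D$. Take $\Psi$ from Lemma \ref{lem:cut}, with $C=H$, and
$R$ from Lemma \ref{lem:spread}. Put $v=P\Psi\omega$ and $w=Rf$.

In $\M_n(\A_q(G)\oplus_1\Le^1(G))$ we have
$\norm{(v,w)}\leq\norm{(\omega,f)}$, while the two lemmas make $\norm{(w,v)}$ as
small as we please. For $u=v+w$ we have $(u,u)=(v,w)+(w,v)$, so we may arrange
that $\norm u_{\M_n(\SA1_q)}<1$. Moreover,
\[
(u|_H,\tau_Nu)=Q(\omega,f)+(w|_H,\tau_Nv),
\]
and the last term has norm at most $\norm{(w,v)}$. Thus the image of the open
unit ball is dense in the unit ball.
\end{proof}

\section{Obstructions to Better Extensions}

We take $q=2$ in this section, and write $\lambda=\lambda_G$. The extensions
found above do not depend linearly on the data, and their supports may spread
along the subgroup. Neither feature can be avoided in general.

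\subsection{Linear extensions}

\begin{theorem}\label{theo:linear}
{\bf (i)} For a closed non-open subgroup $H$, restriction $\SA1(G)\to\A(H)$ has
a bounded linear right inverse if and only if $H$ is compact. In that case, for
each $\eps>0$, it has one of completely bounded norm at most $1+\eps$.

{\bf (ii)} For a closed non-compact subgroup $N$, the map
$\tau_N:\SA1(G)\to\Le^1(G/N)$ has a bounded linear right inverse if and only if
$N$ is open.
\end{theorem}

We use Akemann's criterion \cite[Theo.\ III.5.4]{Tak}. If $\mathcal K$ is a
relatively weakly compact subset of the predual of a von Neumann algebra, then
there is a positive normal functional $\theta$ with the following property. For
each $\eps>0$ there is $\delta>0$ such that $|\langle x,v\rangle|<\eps$ whenever
$v\in\mathcal K$, $\norm x\leq1$ and $\theta(x^*x+xx^*)<\delta$.

\begin{lemma}\label{lem:weak}
Let $(v_j)$ be a weakly null sequence in $\SA1(G)$. Then $\norm{v_j}_1\to0$,
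and $v_j(s_j)\to0$ for every sequence $(s_j)$ in $G$ with $\Delta(s_j)\geq1$.
\end{lemma}

\begin{proof}
The sequence tends to $0$ both pointwise and weakly in $\Le^1(G)$. By the
theorems of Dunford--Pettis and Vitali, $\norm{v_j}_1\to0$.

For a compact neighbourhood $U$ of $e$, let $e_U=1_U/m(U)$, $a=I-\lambda(e_U)$
and $x_j=\frac14a\lambda(s_j)a$. Then $\norm{x_j}\leq1$, $x_j^*x_j\leq a^*a$ and
$x_jx_j^*\leq aa^*$. As $U$ shrinks, $a$ and $a^*$ tend strongly to $0$. Since
$(v_j)$ is weakly null in $\A(G)$, Akemann's criterion provides, for given
$\eps>0$, one $U$ with $|\langle x_j,v_j\rangle|<\eps$ for all $j$. Now
$\lambda(s_j)=4x_j+\lambda(g_j)$, where
\[
g_j=e_U\ast\delta_{s_j}+\delta_{s_j}\ast e_U-e_U\ast\delta_{s_j}\ast e_U .
\]
As $e_U\ast\delta_s(t)=\Delta(s)^{-1}e_U(ts^{-1})$, we have
$\norm{g_j}_\infty\leq3/m(U)$. Hence
$|v_j(s_j)|\leq4\eps+3\norm{v_j}_1/m(U)$, and the result follows.
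\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:linear}]
(i) If $H$ is compact, then $\A(H)$ is the operator space $\ell^1$-sum of the
spaces $\M_{d_\pi}^*$, where $\pi\in\widehat H$. Under the identification
$\CB(\M_d^*,\mathcal V)=\M_d(\mathcal V)$, the inclusion of each summand is an
element of norm $1$ in $\M_{d_\pi}(\A(H))$. By Theorem \ref{theo:restriction}
it lifts to a map $\M_{d_\pi}^*\to\SA1(G)$ of completely bounded norm less than
$1+\eps$. The sum of these maps is the required right inverse.

Suppose $H$ is not compact and $\Sigma$ is a bounded linear right inverse.
Choose a sequence $(h_j)$ in $H$ which eventually leaves every compact set.
Inverting terms where necessary, we may suppose that $\Delta(h_j)\geq1$. Take
$u=\xi\ast\check\eta$ in $\A(H)$ with $u(e)=1$. Since $h_j\ast\xi\to0$ weakly in
$\Le^2(H)$, the sequence $h_j\ast u=(h_j\ast\xi)\ast\check\eta$ is weakly null
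in $\A(H)$. Then $v_j=\Sigma(h_j\ast u)$ is weakly null in $\SA1(G)$, but
$v_j(h_j)=1$. This contradicts the lemma.

(ii) If $N$ is open, then $\Le^1(G/N)$ is an $\ell^1$-space, and we lift its
unit vectors by Theorem \ref{theo:averaging}. Otherwise the measure on $G/N$ has
no atoms, so $\Le^1(G/N)$ contains a weakly null sequence $(f_j)$ of norm one. A
bounded right inverse $\Sigma$ would give $\norm{\Sigma f_j}_1\geq1$, again
contrary to the lemma.
\end{proof}

\subsection{Control of supports}
Suppose $u\in\A(H)$ has compact support and $\Omega$ is a neighbourhood in $G$
of that support. For amenable $H$, the theorem of Fiorillo \cite{Fi} gives
extensions supported in $\Omega$ with norm arbitrarily close to $\norm u$. This
is false without a hypothesis on $H$. In particular, in Theorem
\ref{theo:extension} we cannot replace a neighbourhood of $C$ by a neighbourhood
of the support of $u$.

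\begin{theorem}\label{theo:support}
There are a locally compact group $G$, a discrete free subgroup $\Gamma$, a
finitely supported $u$ of norm $1$ in $\A(\Gamma)$, and an open neighbourhood
$\Omega$ of its support, such that every extension $v\in\A(G)$ of $u$ which
vanishes off $\Omega$ has $\norm v_\A\geq1.1$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be free on $100$ generators, and let $S$ consist of the generators
and their inverses. Thus $|S|=d+1$ with $d=199$. Put $F=\{e\}\cup S$ and
\[
u=1_{\{e\}}+\frac1{2\sqrt d}1_S .
\]
Kesten's formula $\norm{\lambda_\Gamma(1_S)}=2\sqrt d$ \cite{Ke} shows that $u$
is positive definite, so $\norm u_\A=1$. Let $K=\{\pm1\}^\Gamma$, with measure
$1$ and the shift action, and let $G=K\rtimes\Gamma$. We take $\Omega=WF$, where
$W$ is an open subgroup of $K$ whose measure $\delta$ will be chosen small. Let
$v$ be as in the statement.

We first use $v$ to define a functional on $\mathcal B(\ell^2(\Gamma))$. For
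$\chi$ in $\widehat K$ let $Q_\chi=\int_K\chi(k)\lambda(k)\,dk$. These
projections in $\VN(G)$ are mutually orthogonal with sum $I$, and
$\lambda(\gamma)Q_\chi\lambda(\gamma)^{-1}=Q_{\gamma\chi}$. The non-trivial
characters correspond to the non-empty finite subsets of $\Gamma$. Since
$\Gamma$ is torsion-free, it permutes them freely. Let $X$ be a set of orbit
representatives and $Q=\sum_{\chi\in X}Q_\chi$. The operators
\[
\lambda(g)Q\lambda(h)^{-1}=\sum_{\chi\in gX}Q_\chi\lambda(gh^{-1})
\qquad(g,h\in\Gamma)
\]
form a system of matrix units. They are thus the images of the standard matrix
units $e_{g,h}$ under a normal $*$-homomorphism
$\Theta:\mathcal B(\ell^2(\Gamma))\to\VN(G)$, and
$\Theta(\lambda_\Gamma(\gamma))=(I-Q_1)\lambda(\gamma)$. The normal functional
$\theta(T)=\langle\Theta(T),v\rangle$ has norm at most $\norm v_\A$. Since
$\langle Q_\chi\lambda(\gamma),v\rangle=\int_K\chi(k)v(k\gamma)\,dk$, we obtain
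\begin{equation}\label{eq:theta}
\theta(e_{g,h})=0\ \text{ if }gh^{-1}\notin F,\qquad
|\theta(\lambda_\Gamma(\gamma))-u(\gamma)|\leq\delta\norm v_\A .
\end{equation}

Next we construct a contraction on which to test $\theta$. Make $\Gamma$ a tree
by joining $g$ and $h$ when $gh^{-1}\in S$. Orient the tree towards a fixed end,
so that each vertex has one parent and $d$ children. Let $V$ be the isometry of
$\ell^2(\Gamma)$ which sends $\delta_x$ to $d^{-1/2}$ times the indicator
function of the children of $x$. Put $R=I-VV^*$ and $Z=VR$. Then $Z^*Z=R$ and
$ZZ^*$ are orthogonal to each other, so
\[
T=\frac1{\sqrt5}\bigl(2R-2ZZ^*+Z+Z^*\bigr)
\]
is a contraction.

The matrices of $R$ and $ZZ^*=VRV^*$ connect only vertices of the same
generation, and their diagonal entries are $1-1/d$ and $(1-1/d)/d$,
respectively. The operator $Z$ raises the generation by one, and
$\langle Z\delta_x,\delta_y\rangle=d^{-1/2}(1-1/d)$ if $y$ is a child of $x$.
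Hence the entries of $T$ are equal to $\alpha$ on the diagonal and to $\beta$ on
the edges, where
\[
\alpha=\frac2{\sqrt5}\Bigl(1-\frac1d\Bigr)^2,\qquad
\beta=\frac1{\sqrt{5d}}\Bigl(1-\frac1d\Bigr).
\]
So $T-\alpha I-\beta\lambda_\Gamma(1_S)$ has zero $(g,h)$ entry whenever
$gh^{-1}\in F$. This operator is the weak*-limit of its finite compressions, and
so by \eqref{eq:theta} it is annihilated by $\theta$. The second part of
\eqref{eq:theta} now gives
\[
\norm v_\A\geq|\theta(T)|\geq\alpha+\frac{(d+1)\beta}{2\sqrt d}
-\delta\bigl(\alpha+(d+1)\beta\bigr)\norm v_\A .
\]
Finally,
\[
\alpha+\frac{(d+1)\beta}{2\sqrt d}
=\frac1{\sqrt5}\left(2\Bigl(1-\frac1d\Bigr)^2
+\frac12\Bigl(1-\frac1{d^2}\Bigr)\right)>1.109 .
\]
A sufficiently small $\delta$, independent of $v$, yields
$\norm v_\A\geq1.1$.
\end{proof}

\end{document}
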